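\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}

\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\lss}{\lessapprox}
\renewcommand{\le}{\leqslant}
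\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Primes in simultaneous arithmetic progressions via Weil's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N13, 11L05, 11L07}
\keywords{primes in arithmetic progressions, well-factorable weights, dispersion method, Kloosterman fractions}

\begin{abstract}
Zheng showed that primes are equidistributed on average in two simultaneous arithmetic progressions, with the product of the moduli beyond $x^{1/2}$. We give a short proof of his theorem, with a level of distribution that is never smaller than his and with full uniformity in the second residue class. The only deep estimate for exponential sums that we need is Weil's bound for a single Kloosterman sum. Automorphic forms, Deligne's theorem, the $q$-analogue of van der Corput's method and Type III estimates are not used.
\end{abstract}

\maketitle

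\section{Introduction}

\subsection{Primes in arithmetic progressions}
Let $\pi(x;q,a)$ be the number of primes $p\le x$ with $p\equiv a\md q$. By the theorem of Bombieri \cite{Bo65} and Vinogradov \cite{Vi65},
\begin{equation}\label{eq:BV}
\sum_{q\le x^{1/2-\varepsilon}}\max_{(a,q)=1}\Big|\pi(x;q,a)-\frac{\pi(x)}{\varphi(q)}\Big|\ll\frac{x}{\log^Ax}.
\end{equation}
Larger moduli become accessible when $a$ is fixed and the absolute values give way to weights of the following kind.

\begin{definition}[Well-factorable]
A sequence $\lambda=(\lambda_d)$ is well-factorable of level $D\ge1$ if, whenever $D=D_1D_2$ with $D_1,D_2\ge1$, it is a Dirichlet convolution $\lambda'*\lambda''$ of sequences bounded by $1$ and supported on $[1,D_1]$ and $[1,D_2]$ respectively.
\end{definition}

Such a sequence satisfies $|\lambda_d|\le1$, and it is also well-factorable of every larger level. For these weights the exponent $1/2$ was raised to $9/17$ by Fouvry and Iwaniec \cite{FI83}, to $17/32$ by Fouvry \cite{Fo84}, and to $4/7$ by Bombieri, Friedlander and Iwaniec \cite{BFI86}, using the spectral estimates of Deshouillers and Iwaniec \cite{DI82}. Zhang \cite{Zh14}, Polymath \cite{Po14} and Maynard \cite{Ma25} passed $x^{1/2}$ with more freedom in the residue class, for moduli with suitable factorizations, using Deligne's work.

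Zheng \cite{Zh25} considered primes that lie in one class modulo $d$ and in another class modulo $q$. For $(q,d)=1$ put
\[
E(x;d,a;q,b)=\#\{p\le x:\ p\equiv a\md d,\ p\equiv b\md q\}-\frac{\pi(x)}{\varphi(qd)}.
\]
His main theorem reads as follows.

\begin{theorem}[{Zheng \cite[Theorem 1.1]{Zh25}}]\label{thm:Zheng}
Let $\varepsilon,A,B>0$ and $0\le\theta\le7/36$, and put
\[
\cL(\theta)=\begin{cases}
7/13-3\theta,&\theta\in[0,1/78],\\
1/2,&\theta\in[1/78,1/40],\\
7/13-20\theta/13,&\theta\in[1/40,1/35],\\
19/36-20\theta/17,&\theta\in[1/35,17/192],\\
295/576-\theta,&\theta\in[17/192,7/72],\\
151/288-9\theta/8,&\theta\in[7/72,7/36].
\end{cases}
\]
Take distinct integers $a_1,a_2$ with $|a_1|\le\log^Bx$ and $|a_2|\le x$. Let $(\gamma_q)$ be divisor-bounded and supported on square-free $q\sim x^\theta$ coprime to $a_2$. Let $(\lambda_d)$ be well-factorable of level $x^{\cL(\theta)-\varepsilon}$ and supported on square-free $d$ coprime to $a_1$. Then
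\[
\mathop{\sum\sum}_{(q,d)=1}\gamma_q\lambda_d\,E(x;d,a_1;q,a_2)\ll_{\varepsilon,A,B}\frac{x}{\log^Ax}.
\]
\end{theorem}

The proof in \cite{Zh25} combines three applications of the Deshouillers--Iwaniec bound, the $A^2B$- and $BA^2B$-processes of the $q$-analogue of van der Corput's method, and a Type III estimate resting on correlations of hyper-Kloosterman sums. We avoid all of these, and prove a somewhat stronger statement.

\begin{theorem}\label{thm:main}
Let $\varepsilon,A,B,C>0$ and $0\le\theta\le1/4$, and put
\[
\cL^*(\theta)=\max\Big\{\frac{7-23\theta}{13},\ \frac{9-20\theta}{17},\ \frac{13-27\theta}{25}\Big\}.
\]
If $0<|a|\le\log^Bx$ and $(\lambda_d)$ is well-factorable of level $x^{\cL^*(\theta)-\varepsilon}$, then
\[
\sum_{q\sim x^\theta}\tau(q)^C\max_{(b,q)=1}\Big|\sum_{(d,aq)=1}\lambda_d\,E(x;d,a;q,b)\Big|\ll_{\varepsilon,A,B,C}\frac{x}{\log^Ax}.
\]
\end{theorem}

We check in Section \ref{sec:proof} that $\cL^*(\theta)\ge\cL(\theta)$ on $[0,7/36]$, so Theorem \ref{thm:main} contains Theorem \ref{thm:Zheng}.

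\begin{remark}
Grimmelt and Merikoski \cite{GM24} announced a joint project with Lichtman on averages with a maximum over $b$, to be treated by spectral methods. Yang \cite{Ya26} has studied the analogue of Zheng's problem for smooth numbers. We do not treat the quadrilinear estimate of \cite{Zh25} or its application to Chen primes.
\end{remark}

\subsection{The method and its sources}
We use Linnik's dispersion method \cite{Li63} as arranged in \cite{FI83,Fo84,BFI86}. The modulus is factored as $d=rs$, and three choices keep the argument short.

First, $q$ is grouped with $s$ outside Cauchy's inequality, whereas in \cite{Zh25} it is grouped with $r$. Thus $q$ is not duplicated and its residue class may be arbitrary. Maynard \cite[Proposition 5.3]{Ma25} gains uniformity in a common factor in the same way.

Second, we move the small prime factors of $r$ into $s$, as in \cite{Zh14,Po14}, and then compare the congruence modulo $r$ with the constant $1/r$. After Poisson summation this merely deletes some frequencies, the zero frequency among them. No main terms or cross terms have to be evaluated.

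Third, the remaining sum of Kloosterman fractions is bounded by H\"older's inequality and a divisor argument (Section \ref{sec:first}). The technique goes back to Karatsuba \cite{Ka95}, and it was used on average over the modulus by Fouvry and Shparlinski \cite{FS11} and by Irving \cite[Lemma 3.1]{Ir14}. Its advantage here is that the presence of $q$ costs a fixed power of $q$, while the saving grows with the order of the moment. It handles all $\theta\ge2/131$.

For smaller $\theta$ we use a mean square and Weil's bound (Section \ref{sec:second}). This device is classical. The closest versions known to us are \cite[Lemma 3.2]{Ir14} and Rakhmonov's treatment of products of two primes \cite{Ra26}.

\section{Notation and preliminaries}

\subsection{Notation and conventions}
Throughout, $x$ is large, $\sL=\log x$ and $\ue(t)=\exp(2\pi it)$. The notation $n\sim N$ means $N<n\le2N$, and $U\lss V$ means that $U\ll_\kappa x^\kappa V$ for every $\kappa>0$. A sequence is \emph{divisor-bounded} if it is $O(\tau(n)^{O(1)})$. In a fraction $\overline u/v$ the bar denotes an inverse modulo $v$. An estimate containing $\sL^{-A}$ is asserted for every $A>0$. We use without comment the bounds $\tau(n)\lss1$ and $\sum_{v\le V}(n,v)\le V\tau(|n|)$ for $0<|n|\le x^{O(1)}$.

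We fix $Q=x^\theta$, an integer $a$ with $0<|a|\le\sL^B$, a reduced class $b_q$ modulo each $q\sim Q$, and a well-factorable sequence $\lambda$ of level $D$ with $QD\le x^{7/13}$. For $(d,aq)=1$ and a finitely supported function $f$, put
\begin{gather*}
\Delta(n;q,d)=\one_{n\equiv b_q\md q}\one_{n\equiv a\md d}-\frac{\one_{(n,qd)=1}}{\varphi(qd)},\\
\fS(f)=\sum_{q\sim Q}\Big|\sum_{(d,aq)=1}\lambda_d\sum_nf(n)\Delta(n;q,d)\Big|.
\end{gather*}
All estimates are uniform in $a$, $(b_q)$ and $\lambda$.

\begin{definition}[Siegel--Walfisz condition]
A sequence $\beta$ supported on $[N,2N]$ satisfies the Siegel--Walfisz condition if, for all $r,v\ge1$ and $(c,v)=1$,
\[
\sum_{\substack{n\equiv c\md v\\(n,r)=1}}\beta_n-\frac1{\varphi(v)}\sum_{(n,rv)=1}\beta_n\ll\tau(rv)^{O(1)}N\sL^{-A}.
\]
\end{definition}

\subsection{Two classical mean values}

\begin{lemma}[Shiu]\label{lm:Shiu}
Let $C>0$ and $v\le x^{3/5}$, and let $I\subset[1,10x]$ be an interval of length $Y\ge x^{2/3}$. For every integer $c$,
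\[
\sum_{n\in I,\ n\equiv c\md v}\tau(n)^C\ll\frac Yv(\tau(v)\sL)^{O_C(1)}.
\]
\end{lemma}
\begin{proof}
Divide by $(c,v)$ and apply \cite[Theorem 2]{Sh80}.
\end{proof}

In particular, if $f$ is divisor-bounded and supported on such an interval, then
\begin{equation}\label{eq:trivial}
\sum_nf(n)\Delta(n;q,d)\ll\frac Y{qd}(\tau(qd)\sL)^{O(1)}\quad(d\le D),\qquad\fS(f)\ll Y\sL^{O(1)}.
\end{equation}

\begin{lemma}[Bombieri--Vinogradov theorem for convolutions]\label{lm:BV}
Let $\eta>0$, $M,N\ge x^\eta$ and $x^{3/4}\le MN\le x$. Let $\alpha,\beta$ be divisor-bounded and supported on $[M,2M]$ and $[N,2N]$, with $\beta$ satisfying the Siegel--Walfisz condition. Then
\[
\sum_{v\le(MN)^{1/2-\eta}}\tau(v)^2\max_{(c,v)=1}\Big|\sum_{m,n}\alpha_m\beta_n\Big(\one_{mn\equiv c\md v}-\frac{\one_{(mn,v)=1}}{\varphi(v)}\Big)\Big|\ll x\sL^{-A}.
\]
\end{lemma}
\begin{proof}
Without the weight $\tau(v)^2$ this is the usual consequence of the large sieve; see \cite[Theorem 0]{BFI86} or \cite[Theorem 2.9]{Po14}. Cauchy's inequality and Lemma \ref{lm:Shiu} supply the weight.
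\end{proof}

\subsection{Combinatorial decompositions of primes}

\begin{lemma}[Heath-Brown \cite{HB82}]\label{lm:HB}
For $n\le x$,
\[
\Lambda(n)=\sum_{j=1}^3(-1)^{j-1}\binom3j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\m_1,\dots,m_j\le x^{1/3}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
\end{lemma}

The next lemma is in the spirit of \cite[Lemma 3.1]{Po14}.

\begin{lemma}\label{lm:comb}
Let $t_1,\dots,t_n\ge0$ have sum $1$, and let $0\le\delta\le1/6$.
\begin{enumerate}
\item Either some $t_i$ exceeds $2/3$, or some subsum lies in $[1/3,1/2]$.
\item Either some $t_i$ is at least $1/2+\delta$, or two of the $t_i$ exceed $2/5$, or some subsum lies in $[1/4-\delta/2,2/5]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If no $t_i$ exceeds $2/3$, then a single $t_i$ or an initial partial sum lies in $[1/3,2/3]$. Take this subsum or its complement.

(2) Put $\sigma=1/4-\delta/2$ and suppose that no subsum lies in $[\sigma,2/5]$. Merge two numbers whose sum is at most $2/5$, and repeat as long as possible. Each remaining number is either an original $t_i>2/5$ (large) or less than $\sigma$ (small). Any two small numbers have sum greater than $2/5$, so any $k\ge2$ of them have sum greater than $k/5$.

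If there were no large number, then $4\sigma\le1$ would force at least five small ones, with sum greater than $1$. If there is exactly one large number, the small ones have sum less than $3/5$. There are then at most two of them, and the large number is at least $1-2\sigma=1/2+\delta$.
\end{proof}

\subsection{Congruences and equations}
We begin with the reciprocity step of the dispersion method; compare \cite{BFI86} and \cite[Lemma 2.5]{Zh25}. We do not assume that $(n_1,n_2)=1$ or that $(s,r_1r_2)=1$.

\begin{lemma}\label{lm:recip}
Let $q,s,r_1,r_2,n_1,n_2$ be positive integers with $n_2=n_1+kqs$ for an integer $k$, and
\[
(q,sr_1r_2)=(r_1,r_2)=(n_1,qsr_1)=(n_2,r_2)=1.
\]
Then there is a unique class $\varrho$ modulo $qsr_1r_2$ such that
\[
\varrho n_1\equiv b_q\md q,\qquad\varrho n_1\equiv a\md{sr_1},\qquad\varrho n_2\equiv a\md{sr_2}.
\]
It satisfies
\begin{equation}\label{eq:recip}
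\frac{\varrho}{qsr_1r_2}\equiv\frac{y\overline{r_1}}{qr_2n_1}+\frac a{qsr_1r_2n_1}\md1,
\end{equation}
where $y$ is the unique class modulo $qr_2n_1$ with
\begin{equation}\label{eq:y}
sy\equiv b_q-a\md q,\qquad sy\equiv-a\md{n_1},\qquad n_2y\equiv-akq\md{r_2n_1}.
\end{equation}
In particular, $y$ does not depend on $r_1$.
\end{lemma}
\begin{proof}
We have $(sr_1,sr_2)=s$ and $n_1\equiv n_2\md s$, so the Chinese remainder theorem gives $\varrho$. Write $\varrho n_1=a+sr_1\ell$ and put $y=r_1\ell$. Division by $qsr_1r_2n_1$ gives \eqref{eq:recip}, and the first two congruences in \eqref{eq:y} are immediate. Multiplying $\varrho n_2\equiv a\md{sr_2}$ by $n_1$ gives $n_2(a+sy)\equiv an_1\md{sr_2n_1}$, which is the third.

For uniqueness, the first congruence fixes $y$ modulo $q$, which is coprime to $r_2n_1$. The power of a prime $p$ in $r_2n_1$ is covered by the third congruence if $p\nmid n_2$. If $p\mid n_2$, then $p\nmid r_2$ and it is covered by the second.
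\end{proof}

The following count is Karatsuba's lemma when $H=1$ (see \cite[Lemma 2.2]{Ir14}). For numerators and denominators of equal size, see Shparlinski \cite{Sh15}.

\begin{lemma}\label{lm:count}
Fix $j\ge1$ and let $1\le H\le R\le x$. The number $J$ of solutions of
\[
\frac{h_1}{r_1}+\dots+\frac{h_{2j}}{r_{2j}}=0,\qquad0<|h_i|\le H,\quad1\le r_i\le R,
\]
satisfies $J\lss(HR)^j$.
\end{lemma}
\begin{proof}
Let $J^*(H,R)$ count the solutions in which every fraction is reduced, and write $H=R^\kappa$ with $0\le\kappa\le1$. In such a solution each $r_i$ divides the least common multiple of the others. Hence $L=[r_1,\dots,r_{2j}]$ satisfies $L^2\mid r_1\cdots r_{2j}$, and so $L\le R^j$. Each $L$ comes from $\lss1$ tuples $(r_i)$.

Fix such a tuple and put $m_i=[r_i,\dots,r_{2j}]/[r_{i+1},\dots,r_{2j}]$, so that $m_i\le R$ and $\prod m_i=L$. Once $h_1,\dots,h_{i-1}$ are chosen, the equation determines $h_i$ modulo $m_i$. This leaves $\ll1+H/m_i\ll(R/m_i)^\kappa$ choices for $h_i$. Therefore
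\[
J^*(H,R)\lss\sum_{L\le R^j}(R^{2j}/L)^\kappa\lss R^{j+j\kappa}=(HR)^j.
\]
Now $J=\int_0^1|\sum_{h,r}\ue(tPh/r)|^{2j}\,\ud t$ with $P=\lfloor R\rfloor!$. Splitting the inner sum according to $g=(h,r)$ and using Minkowski's inequality, we get
\[
J^{1/2j}\le\sum_{g\le H}J^*(H/g,R/g)^{1/2j}\lss(HR)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Exponential sums}
Let $\kl(h,t;v)=\sum_{c\md v,\,(c,v)=1}\ue((hc+t\overline c)/v)$.

\begin{lemma}[Weil \cite{We48}, Estermann \cite{Es61}]\label{lm:Weil}
For all integers $h,t$ and $v\ge1$ we have $|\kl(h,t;v)|\le\tau(v)(h,t,v)^{1/2}v^{1/2}$.
\end{lemma}

\begin{lemma}\label{lm:incomplete}
If $v\le x^{O(1)}$ and $\cP\subset[1,Y]$ is an arithmetic progression of integers, then
\[
\sum_{c\in\cP,\ (c,v)=1}\ue\Big(\frac{t\overline c}v\Big)\lss(t,v)^{1/2}v^{1/2}\Big(1+\frac Yv\Big).
\]
\end{lemma}
\begin{proof}
The sum equals $v^{-1}\sum_{h\md v}\kl(h,t;v)\sum_{c\in\cP}\ue(-hc/v)$. If $\cP$ has $L$ terms and common difference $w$, then
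\[
\sum_{h\md v}\Big|\sum_{c\in\cP}\ue\Big(\frac{hc}v\Big)\Big|\ll(w,v)L+v\log2v\ll Y+v\log2v.
\]
Now apply Lemma \ref{lm:Weil}.
\end{proof}

\section{Dispersion method for the general bilinear form}\label{sec:dispersion}
Our Type II estimates are stated under the following hypotheses.

\begin{condition}\label{cond}
Let $0\le\theta\le1/4$, $\varepsilon\le\delta\le1/26$ and $QD=x^{1/2+\delta-\varepsilon}$. Let $x\sL^{-O(1)}\le X\le x$, $N=X^\nu$ and $M=X^{1-\nu}$. The sequences $\alpha$ and $\beta$ are divisor-bounded and supported on $[M,2M]$ and $[N,2N]$, and $\beta$ satisfies the Siegel--Walfisz condition.
\end{condition}

\begin{theorem}\label{thm:II1}
Fix an integer $j\ge2$. Under Condition \ref{cond} we have $\fS(\alpha*\beta)\ll x\sL^{-A}$ if
\[
4j\delta+\theta\le\nu\le\frac12-\frac{(j+1)\delta+2\theta}{j-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:II2}
Under Condition \ref{cond} we have $\fS(\alpha*\beta)\ll x\sL^{-A}$ if
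\[
8\delta+4\theta\le\nu\le\frac12-\delta-2\theta\qquad\text{or}\qquad\frac{1+10\delta+4\theta}3\le\nu\le\frac12.
\]
\end{theorem}

In this section we reduce both theorems to a bound for one exponential sum. We use only the inequalities $\theta+\delta\le\nu\le1/2$, which hold in all three ranges. Put
\[
\eta=\varepsilon/20,\qquad z=\exp(\sL^{1/2}),\qquad\rho=1/2+\delta-\nu.
\]

\subsection{Factorization of the modulus}
Let $S_0=x^{-6\eta}N/Q$ and $R_0=D/S_0=x^{\rho-14\eta+o(1)}$. Both exceed $1$, so $\lambda=\lambda'*\lambda''$ with $\lambda'$ supported on $[1,S_0]$ and $\lambda''$ on $[1,R_0]$. Write the argument of $\lambda''$ as $gr$, where all prime factors of $g$ are at most $z$ and all prime factors of $r$ exceed $z$. By \eqref{eq:trivial} and Rankin's trick with exponent $1/\log z$, the terms with $g>x^\eta$ contribute to $\fS(\alpha*\beta)$ at most
\[
x\sL^{O(1)}x^{-\eta/\log z}\prod_{p\le z}\Big(1+O\Big(\frac1p\Big)\Big)\ll x\sL^{O(1)}z^{-\eta}.
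\]
In the other terms, let $s$ be the product of $g$ and the argument of $\lambda'$. After a dyadic decomposition it suffices to prove that
\begin{equation}\label{eq:goal1}
\sum_{q,s,g}\Big|\sum_{m,n}\alpha_m\beta_n\sum_{r\sim R}\xi(r)\Delta(mn;q,rs)\Big|\ll x\sL^{-A}
\end{equation}
for $1/2\le S\le x^{-5\eta}N/Q$ and $1/2\le R\le R_0$. Here and in the rest of this section, the outer sum runs over
\[
q\sim Q,\qquad s\sim S,\qquad(s,aq)=1,\qquad g\mid s,\qquad g\le x^\eta.
\]
The coefficient $\xi(r)=\xi_{q,g}(r)$ equals $\lambda''(gr)$ if $(r,aq)=1$ and $r$ has no prime factor $\le z$, and it is zero otherwise.

We set
\[
K=\frac N{QS},\qquad H=\frac{x^\eta QSR^2}M=\frac{x^\eta R^2N}{KM},
\]
and record that
\begin{equation}\label{eq:sizes}
K\ge x^{5\eta},\qquad HK\lss x^{2\delta-27\eta},\qquad\frac{HK}R\lss x^{2\delta-\rho-13\eta},\qquad\frac H{R^2}\le x^{-4\eta}.
\end{equation}

\subsection{Replacing the main term}
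Let $\fa$ be the reduced class modulo $qs$ that is $b_q$ modulo $q$ and $a$ modulo $s$. Define
\[
F(m,n,r)=\one_{(n,r)=1}\one_{mn\equiv\fa\md{qs}}\Big(\one_{mn\equiv a\md{rs}}-\frac1r\Big).
\]
For $r$ in the support of $\xi$ we have $\varphi(qrs)=r\varphi(qs)(1+O(\sL/z))$. Hence
\[
\Delta(mn;q,rs)-F(m,n,r)-\frac{\Delta(mn;q,s)}r\ll\frac1r\Big(\frac\sL z+\one_{(r,mn)>1}\Big)\Big(\one_{mn\equiv\fa\md{qs}}+\frac1{\varphi(qs)}\Big).
\]
The sum of $1/r$ over those $r\sim R$ which share a prime factor $p>z$ with $mn$ is $O(\sL/z)$. By Lemma \ref{lm:Shiu}, the right-hand side therefore contributes $O(x\sL^{O(1)}/z)$ to \eqref{eq:goal1}. The term $\Delta(mn;q,s)/r$ contributes $O(x\sL^{-A})$ by Lemma \ref{lm:BV}, because $qs\le4x^{-5\eta}N$ and $N\le X^{1/2}$.

It remains to bound the sum $\fT$ obtained from \eqref{eq:goal1} on replacing $\Delta(mn;q,rs)$ by $F(m,n,r)$. Fix a smooth $\psi\ge0$ that is supported on $[1/2,3]$ and equals $1$ on $[1,2]$. Cauchy's inequality gives $\fT^2\ll\sL^{O(1)}QSM\,\fD$, where
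\[
\fD=\sum_{q,s,g}\sum_m\psi\Big(\frac mM\Big)\Big|\sum_n\sum_{r\sim R}\beta_n\xi(r)F(m,n,r)\Big|^2.
\]
So it is enough to show that
\begin{equation}\label{eq:goal2}
\fD\ll KMN\sL^{-A}.
\end{equation}
Open the square, with variables $n_1,r_1$ and $n_2,r_2$. A term vanishes unless $(n_i,qsr_i)=1$ and $mn_i\equiv\fa\md{qs}$ for $i=1,2$. In that case
\[
n_2=n_1+kqs,\qquad|k|\le K.
\]

\subsection{Degenerate terms}
Put $\ell_i=mn_i-a$, which is positive. We have $\sum_{r\sim R}|F(m,n_i,r)|\ll\tau(\ell_i)$. So the terms with $k=0$ contribute $\lss\sum_{q,s}MN/(qs)\ll x^{-5\eta}KMN$.

Next consider the terms with $k\ne0$ in which $r_1$ and $r_2$ have a common prime factor $p$. Then $p>z$ and $p\nmid aq$, and
\[
\sum_{r\sim R,\ p\mid r}|F(m,n_i,r)|\ll\tau(\ell_i)\one_{ps\mid\ell_i}+\frac1p.
\]
If $ps$ divides both $\ell_1$ and $\ell_2$, then $(m,ps)=1$. Thus $ps\mid n_2-n_1$, and so $p\mid k$. Summing over $p$, we find that the sum over these $r_1,r_2$ is
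\[
\ll\tau(\ell_1)\tau(\ell_2)W,\qquad W=\frac\sL z+\#\{p>z:\ p\mid(k,\ell_1)\}.
\]
Since $(k,\ell_1)=(k,\ell_2)$, the weight $W$ is symmetric in $n_1$ and $n_2$. We may therefore replace $|\beta_{n_1}\beta_{n_2}|\tau(\ell_1)\tau(\ell_2)$ by $|\beta_{n_1}|^2\tau(\ell_1)^2$. For fixed $m$ and $n_1$ we have $\sum_{0<|k|\le K}W\ll K\sL/z$. By Cauchy's inequality and Lemma \ref{lm:Shiu}, the total contribution is
\[
\ll\frac{K\sL}z\sum_{q,s}\tau(s)\sum_{\substack{X/2\le n\le6X\\n\equiv\fa\md{qs}}}\tau(n)^{O(1)}\tau(n-a)^2\ll\frac{KMN\sL^{O(1)}}z.
\]
Both contributions are acceptable for \eqref{eq:goal2}.

\subsection{Poisson summation}
Let $\fD^*$ be the part of $\fD$ with $k\ne0$ and $(r_1,r_2)=1$. Put $E=qsr_1r_2$ and take $\varrho$ from Lemma \ref{lm:recip}. Then $F(m,n_1,r_1)F(m,n_2,r_2)$ equals
\[
\one_{m\equiv\varrho\md E}-\frac{\one_{m\equiv\varrho\md{E/r_1}}}{r_1}-\frac{\one_{m\equiv\varrho\md{E/r_2}}}{r_2}+\frac{\one_{m\equiv\varrho\md{E/r_1r_2}}}{r_1r_2}.
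\]
Write $\widehat\psi(u)=\int\psi(t)\ue(-tu)\,\ud t$. For $t\mid E$, Poisson summation gives
\[
\frac1t\sum_{m\equiv\varrho\md{E/t}}\psi\Big(\frac mM\Big)=\frac ME\sum_{h\in\mathbf Z,\ t\mid h}\widehat\psi\Big(\frac{hM}E\Big)\ue\Big(\frac{h\varrho}E\Big).
\]
By inclusion and exclusion,
\[
\sum_m\psi\Big(\frac mM\Big)F(m,n_1,r_1)F(m,n_2,r_2)=\frac ME\sum_{r_1\nmid h,\ r_2\nmid h}\widehat\psi\Big(\frac{hM}E\Big)\ue\Big(\frac{h\varrho}E\Big).
\]
The frequency $h=0$ does not occur, and the terms with $|h|>H$ contribute $O(x^{-10})$. We may thus assume that $H\ge1$.

For $|h|\le H$, \eqref{eq:recip} gives
\[
\ue\Big(\frac{h\varrho}E\Big)=\ue\Big(\frac{hy\overline{r_1}}{qr_2n_1}\Big)+O\Big(\frac{|a|x^\eta}X\Big).
\]
The error contributes $\lss KMN\cdot Hx^{\eta-1}\ll x^{-1/2}KMN$ to $\fD^*$.

To separate the variables, use Mellin inversion to write $\psi(v)=\int_{\mathbf R}\Psi(t)v^{it}\,\ud t$ for $v>0$, with $\Psi$ integrable. Then
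\[
\frac ME\widehat\psi\Big(\frac{hM}E\Big)=\int_0^{3M/(QSR^2)}\int_{\mathbf R}\Psi(t)\Big(\frac{qsr_1r_2u}M\Big)^{it}\ue(-hu)\,\ud t\,\ud u.
\]
We sum trivially over $g$ and $k$ and integrate trivially over $t$ and $u$. This gives
\begin{equation}\label{eq:DR}
\fD^*\lss x^\eta K\frac M{QSR^2}\sup\sR+x^{-1/2}KMN,
\end{equation}
where
\begin{equation}\label{eq:R}
\sR=\sum_{q\sim Q}\sum_{s\sim S}\sum_{n_1}\Big|\sum_{r_1,r_2\sim R}\ \sum_{0<|h|\le H}\xi_1(r_1)\xi_2(r_2)\ue(-hu)\ue\Big(\frac{hy\overline{r_1}}{qr_2n_1}\Big)\Big|.
\end{equation}
The supremum is over $0<|k|\le K$, real $u$, and coefficients $\xi_1,\xi_2$ bounded by $1$, which may depend on $q$ but not on $s$ or $n_1$. With $n_2=n_1+kqs$, the outer variables in \eqref{eq:R} satisfy
\[
n_1,n_2\in[N,2N],\qquad(q,s)=(n_1,qs)=1,
\]
and the only conditions on the inner variables are
\begin{equation}\label{eq:inner}
(r_1,qr_2n_1)=(r_2,qn_2)=1,\qquad r_1\nmid h,\qquad r_2\nmid h.
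\end{equation}
If $\nu\le1/2-\delta$, then $\rho\ge2\delta$, so $H<R$ by \eqref{eq:sizes} and the last two conditions in \eqref{eq:inner} hold automatically.

By \eqref{eq:DR}, the bound \eqref{eq:goal2} follows from
\begin{equation}\label{eq:goal3}
\sR\lss x^{-2\eta}QSNR^2.
\end{equation}
We prove this in the next two sections.

\section{Estimation of $\sR$: the first method}\label{sec:first}
Here we prove Theorem \ref{thm:II1}. Its range has $\nu\le1/2-\delta$, so $H<R$. Given $q,r_2,n_1$, put $c=qr_2n_1$ and
\[
G(y)=\sum_{0<|h|\le H}\ \sum_{r\sim R,\ (r,c)=1}\xi_1(r)\ue(-hu)\ue\Big(\frac{hy\overline r}c\Big).
\]
Then $\sR\le\sum_{q,r_2,n_1}\sum_s|G(y)|$, where $s$ enters only through the class $y$ defined by \eqref{eq:y}.

Each class $y$ modulo $c$ comes from at most $|a|$ values of $s$. Indeed $s\le2S<n_1$, and the congruence $sy\equiv-a\md{n_1}$ has at most $|a|$ solutions modulo $n_1$. By H\"older's inequality and orthogonality,
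\[
\sR^{2j}\lss(QRNS)^{2j-1}\sum_{q,r_2,n_1}\sum_{y\md c}|G(y)|^{2j}\lss(QRNS)^{2j-1}QRN\cdot Z.
\]
Here $Z$ counts the tuples $(c;h_1,\dots,h_{2j};v_1,\dots,v_{2j})$ such that $c\le8QRN$, $0<|h_i|\le H$, $v_i\sim R$, and $c$ divides the integer
\[
v_1\cdots v_{2j}\Big(\frac{h_1}{v_1}+\dots+\frac{h_{2j}}{v_{2j}}\Big).
\]
By Lemma \ref{lm:count}, this integer vanishes for $\lss(HR)^j$ choices of the $h_i$ and $v_i$. For every other choice it has $\lss1$ divisors $c$. Thus $Z\lss QRN(HR)^j+(HR)^{2j}$.

Since $S=N/(QK)$, we deduce from \eqref{eq:sizes} that
\begin{align*}
\Big(\frac\sR{QSNR^2}\Big)^{2j}&\lss\frac{QNH^j}{SR^{j-1}}+\frac{H^{2j}}S=\frac{Q^2KH^j}{R^{j-1}}+\frac{QKH^{2j}}N\\
&\lss x^{2\theta+2j\delta-(j-1)\rho-13j\eta}+x^{\theta+4j\delta-\nu-54j\eta}.
\end{align*}
The hypotheses of Theorem \ref{thm:II1} say exactly that $2\theta+2j\delta\le(j-1)\rho$ and $\theta+4j\delta\le\nu$. This proves \eqref{eq:goal3}, and with it the theorem. \qed

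\section{Estimation of $\sR$: the second method}\label{sec:second}
Here we prove Theorem \ref{thm:II2}.

\subsection{Preparation for Weil's bound}
Write $n_1=n_0n$, where every prime factor of $n_0$ divides $k$ and $(n,k)=1$. By Rankin's trick there are $\lss1$ possible values of $n_0\le2N$. Fix $q$ and $n_0$, and put $w=qn_0$.

As $(n_1,qs)=1$, a prime factor of $n_1$ divides $n_2$ if and only if it divides $k$. Hence $(n,n_2)=(n_0,r_2)=1$, and so $(w,r_2n)=1$. The Chinese remainder theorem and \eqref{eq:y} now give
\begin{equation}\label{eq:split}
\frac{y\overline{r_1}}{qr_2n_1}\equiv c_0\frac{\overline{sr_1r_2n}}w-ak\frac{\overline{n_0r_1n_2}}{r_2n}\md1,
\end{equation}
where $c_0\equiv b_q-a\md q$ and $c_0\equiv-a\md{n_0}$. The coprimality conditions in \eqref{eq:inner} are equivalent to $(r_1r_2,w)=(n_0r_1n_2,r_2n)=1$.

For $n\in[N/n_0,2N/n_0]$, let $\cB(n)$ be the part of $\sR$ with the given $q$ and with $n_1=n_0n$; it is zero if there are no such terms. By Cauchy's inequality, \eqref{eq:goal3} will follow if we show that
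\begin{equation}\label{eq:goal4}
\sum_n\cB(n)^2\lss x^{-4\eta}n_0^{1/2}NS^2R^4.
\end{equation}
Both ranges of Theorem \ref{thm:II2} use the same mean square.

\begin{lemma}\label{lm:meansquare}
Let $1\le V\le2R$ and $L\ge1$. Let $T(n;L,V)$ be the supremum of
\[
\sum_{c\in\cP}\Big|\sum_{0<|h|\le H}\ \mathop{\sum_{v\le V}\sum_{r\sim R}}_{(n_0vc,rn)=1}\gamma(h,v,r)\,\ue\Big(-akh\frac{\overline{n_0vc}}{rn}\Big)\Big|^2
\]
over all coefficients $|\gamma|\le1$ and all arithmetic progressions $\cP\subset[1,4NR]$ with at most $L$ terms. Then
\[
\sum_{N/n_0\le n\le2N/n_0}T(n;L,V)\lss\frac N{n_0}\Big(LHVR+(HVR)^2R(n_0KN)^{1/2}\Big).
\]
\end{lemma}
\begin{proof}
Open the square. Two triples $(h,v,r)$ and $(h',v',r')$ lead to a sum of $\ue(t\overline c/m)$ over $c\in\cP$ with $(c,m)=1$. Here $m=rr'n$, and $t$ is an integer satisfying
\[
n_0vv't\equiv-ak\zeta\md m,\qquad\zeta=hv'r'-h'vr.
\]
There are $\lss HVR$ pairs of triples with $\zeta=0$, and each contributes at most $L$.

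Let $\zeta\ne0$. Since $m\asymp R^2N/n_0$, we have $m^{1/2}(1+4NR/m)\ll R(n_0N)^{1/2}$. By Lemma \ref{lm:incomplete}, the sum over $c$ is $\lss(t,m)^{1/2}R(n_0N)^{1/2}$. Moreover
\[
(t,m)^{1/2}\le\big(|ak|(\zeta,n)(\zeta,r)(\zeta,r')\big)^{1/2}\lss K^{1/2}(\zeta,n)\big((hv'r',r)+(h'vr,r')\big).
\]
We sum first over $n$, using $\sum_n(\zeta,n)\lss N/n_0$. Then we drop the condition $\zeta\ne0$, and sum the two remaining greatest common divisors over $r$ and over $r'$ respectively. Each is $\lss1$ on average, and the lemma follows.
\end{proof}

We shall also use the following consequence of \eqref{eq:sizes}:
\begin{equation}\label{eq:Xi}
\Xi:=\frac{QH^2(KN)^{1/2}}S=\frac{Q^2H^2K^{3/2}}{N^{1/2}}\lss x^{2\theta+4\delta-\nu/2-54\eta}.
\end{equation}

\subsection{The first range}
Suppose that $8\delta+4\theta\le\nu\le1/2-\delta-2\theta$, so that $H<R$. Apply Cauchy's inequality to $\cB(n)$ with $s$ and $r_1$ outside and with $h$ and $r_2$ inside. Sort the pairs $(s,r_1)$ by the class of $sr_1$ modulo $w$.

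Within one class, the first term on the right of \eqref{eq:split} depends only on $r_2$ and can be absorbed into the coefficients. The inner sum is then that of Lemma \ref{lm:meansquare} with $v=1$, $r=r_2$ and $c=r_1n_2\le4NR$. Since $k\ne0$, each $c$ comes from $\lss1$ pairs $(s,r_1)$. Hence $\cB(n)^2\lss SRw\,T(n;4NR,1)$, and
\[
\sum_n\cB(n)^2\lss QSRN\Big(NHR^2+H^2R^3(n_0KN)^{1/2}\Big)\le n_0^{1/2}NS^2R^4\Big(\frac{Q^2HK}R+\Xi\Big).
\]
In this range $2\theta+2\delta\le\rho$ and $2\theta+4\delta\le\nu/2$. So \eqref{eq:goal4} follows from \eqref{eq:sizes} and \eqref{eq:Xi}.

\subsection{The second range}
Suppose that $(1+10\delta+4\theta)/3\le\nu\le1/2$. This time apply Cauchy's inequality with only $s$ outside, and sort $s$ by its class modulo $w$. At most $\min\{w,2S\}$ classes occur.

Within one class, $c=n_2=n_1+kqs$ lies in a progression contained in $[1,2N]$ with at most $S/w+1$ terms. The inner sum is that of Lemma \ref{lm:meansquare} with $v=r_1$ and $r=r_2$. The first term on the right of \eqref{eq:split} and the conditions $r_i\nmid h$ go into the coefficients. Hence
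\[
\cB(n)^2\ll S\min\{w,2S\}\,T(n;S/w+1,2R).
\]
As $\min\{w,2S\}(S/w+1)\le3S$, we obtain
\[
\sum_n\cB(n)^2\lss\frac{NS}{n_0}\Big(SHR^2+wH^2R^5(n_0KN)^{1/2}\Big)\ll n_0^{1/2}NS^2R^4\Big(\frac H{R^2}+R\,\Xi\Big).
\]
The lower bound on $\nu$ is equivalent to $2\theta+4\delta+\rho\le\nu/2$, and $R\le x^\rho$. Again \eqref{eq:goal4} follows from \eqref{eq:sizes} and \eqref{eq:Xi}. This completes the proof of Theorem \ref{thm:II2}. \qed

\section{The Type I estimate}
Sums with one or two unweighted variables can be treated one modulus at a time. The second bound below is the argument of Selberg and Hooley for the divisor function in arithmetic progressions; see \cite{Ho57}.

\begin{theorem}\label{thm:I}
Let $\beta$ be divisor-bounded and supported on $[1,N]$ with $N\ll x$, and let $I_1,I_2\subset[1,x]$ be intervals. Then
\[
\fS(\beta*\one_{I_1})\lss NQD,\qquad\fS(\beta*\one_{I_1}*\one_{I_2})\lss N(QD)^{3/2}.
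\]
\end{theorem}
\begin{proof}
Fix $q$, $d$ and the variable $n$ of $\beta$, and put $v=qd$. We may assume that $(n,v)=1$. Then
\[
\Delta(mn;q,d)=\phi(m):=\one_{m\equiv c\md v}-\frac{\one_{(m,v)=1}}{\varphi(v)}
\]
for a reduced class $c$. The function $\phi$ sums to zero over a period, so its sum over $I_1$ is $O(1)$. This gives the first bound.

For the second, note that
\[
\sum_{m_1,m_2\md v}\phi(m_1m_2)\ue\Big(\frac{h_1m_1+h_2m_2}v\Big)=\kl(h_1,ch_2;v)-\frac1{\varphi(v)}\sum_{\substack{c'\md v\\(c',v)=1}}\kl(h_1,c'h_2;v).
\]
This vanishes if $v\mid h_1$ or $v\mid h_2$, and it is always $\lss(h_1,v)^{1/2}v^{1/2}$ by Lemma \ref{lm:Weil}. Fourier inversion gives
\[
\sum_{m_1\in I_1}\sum_{m_2\in I_2}\phi(m_1m_2)\lss v^{1/2}\sum_{1\le h_1,h_2\le v/2}\frac{(h_1,v)^{1/2}}{h_1h_2}\lss v^{1/2}.
\]
Now sum over $n$, $q$ and $d$.
\end{proof}

\section{Applying the Heath-Brown identity}\label{sec:HB}
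From now on
\[
\delta=\cL^*(\theta)+\theta-\frac12=\max\Big\{\frac{1-20\theta}{26},\ \frac{1-6\theta}{34},\ \frac{1-4\theta}{50}\Big\}.
\]
The three terms attain the maximum, in this order, on
\begin{itemize}
\item the narrow range $0\le\theta\le2/131$;
\item the intermediate range $2/131\le\theta\le4/41$;
\item the wide range $4/41\le\theta\le1/4$.
\end{itemize}
Let $f_0(n)=\Lambda(n)/\log n$ for $2\le n\le x$, and let $f_0(n)=0$ otherwise.

\begin{proposition}\label{prop}
If $\delta\ge\varepsilon$ and $D=x^{\cL^*(\theta)-\varepsilon}$, then $\fS(f_0)\ll x\sL^{-A}$.
\end{proposition}

\subsection{The decomposition}
Let $A_0$ be large and put $\omega=1+\sL^{-A_0}$. Insert Lemma \ref{lm:HB} into $f_0$ and split each variable into intervals $[\omega^i,\omega^{i+1})$. For each resulting box, let $X$ be the product of the left endpoints. We keep the box if $x\sL^{-A_0}\le X\le x\omega^{-6}$.

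The terms from the other boxes form a divisor-bounded function supported on two intervals of length $O(x\sL^{-A_0})$. On a box that is kept, the weight $\log n_1/\log n$ equals a constant in $[0,1]$ plus $O(\sL^{-A_0})$. By \eqref{eq:trivial}, discarding the other boxes and these errors changes $\fS(f_0)$ by $O(x\sL^{O(1)-A_0})$, where the $O(1)$ does not depend on $A_0$.

There are $O(\sL^{6A_0+6})$ boxes. So it suffices to prove $\fS(f)\ll x\sL^{-A}$ for a convolution
\[
f=f_1*\dots*f_l,\qquad l\le6,
\]
in which $f_i$ is supported on $[X^{t_i},\omega X^{t_i}]$ and $t_1+\dots+t_l=1$. Each $f_i$ is either the indicator function of an interval or the restriction of $\mu$ to an interval in $[1,x^{1/3}]$. In particular, $f_i$ is an indicator function when $t_i>2/5$.

We dispose of $f$ in three ways.
\begin{enumerate}
\item[(a)] If some $t_i\ge1/2+\delta$, then $\fS(f)\lss x^{1/2-\delta}QD=x^{1-\varepsilon}$ by Theorem \ref{thm:I}.
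\item[(b)] If two of the $t_i$ exceed $2/5$ and $\delta\le1/30$, then $\fS(f)\lss x^{1/5}(QD)^{3/2}\le x^{1-\varepsilon}$ by Theorem \ref{thm:I}.
\item[(c)] If a subsum $\nu\ge1/5$ lies in one of the ranges of Theorems \ref{thm:II1} and \ref{thm:II2}, we apply that theorem. We take $\beta$ to be the convolution of the corresponding $f_i$ and $\alpha$ that of the rest.
\end{enumerate}
In (c), some factor of $\beta$ has $t_i\ge1/30$. This factor satisfies the Siegel--Walfisz condition, trivially if it is an indicator function and by the Siegel--Walfisz theorem for $\mu$ otherwise. Summing trivially over the other factors shows that $\beta$ satisfies it too (cf.\ \cite[Section 3]{Po14}). Thus Condition \ref{cond} holds.

\subsection{The narrow range}
Here $26\delta+20\theta=1$. Hence
\[
8\delta+4\theta\le\frac4{13}<\frac13,\qquad\frac{1+10\delta+4\theta}3=\frac12-\delta-2\theta.
\]
The two ranges of Theorem \ref{thm:II2} therefore cover $[1/3,1/2]$. By Lemma \ref{lm:comb}(1), either (a) or (c) applies.

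\subsection{The intermediate range}
In this range and the next we have $\delta\le1/34$. By Lemma \ref{lm:comb}(2), it is enough to show that the ranges $[\nu_j^-,\nu_j^+]$ of Theorem \ref{thm:II1} cover $[\sigma,2/5]$, where $\sigma=1/4-\delta/2>1/5$ and
\[
\nu_j^-=4j\delta+\theta,\qquad\nu_j^+=\frac12-\frac{(j+1)\delta+2\theta}{j-1}.
\]
Here $34\delta+6\theta=1$. The inequalities $\nu_2^-\le\sigma$ and $\nu_3^-\le\nu_2^+$ read $34\delta+4\theta\le1$ and $30\delta+6\theta\le1$, so both hold.

If $\theta\le\delta$, then $20\delta+10\theta\le1$, which says that $\nu_3^+\ge2/5$. So $j=2,3$ suffice.

If $\theta>\delta$, then $36\delta+4\theta\le1$, which says that $\nu_4^-\le\nu_3^+$. Also $5\delta+2\theta=(5+38\theta)/34<3/10$, which gives $\nu_4^+\ge2/5$. So $j=2,3,4$ suffice.

\subsection{The wide range}
Here $50\delta+4\theta=1$ and $\delta<\theta$. The first relation says that $\nu_3^-=\sigma$. The inequalities
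\[
\nu_5^-\le\nu_3^+,\qquad\nu_6^-\le\nu_5^+,\qquad\nu_6^+\ge2/5
\]
read $44\delta+4\theta\le1$, $51\delta+3\theta\le1$ and $14\delta+4\theta\le1$, and all three hold. So $j=3,5,6$ suffice. This completes the proof of Proposition \ref{prop}. \qed

\section{Proof of the mean value theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $E_q$ be the maximum over $b$ in the theorem, attained at $b=b_q$. Trivially $E_q\ll x\sL^2/q$, so by Cauchy's inequality
\[
\Big(\sum_{q\sim Q}\tau(q)^CE_q\Big)^2\ll x\sL^{O(1)}\sum_{q\sim Q}E_q.
\]
It is therefore enough to prove that $\sum_qE_q\ll x\sL^{-A}$.

If $\delta<\varepsilon/2$, then $qd\le2x^{1/2-\varepsilon/2}$. In this case the claim follows from \eqref{eq:BV}, after another application of Cauchy's inequality to absorb the $\tau(qd)$ factorizations of the modulus.

Otherwise we replace $\varepsilon$ by $\varepsilon/2$, which keeps $\lambda$ well-factorable, and so we may assume that $\delta\ge\varepsilon$. There are $O(x^{1/2})$ proper prime powers $n\le x$. For each of them except $n=a$, there are $\lss1$ moduli $d\mid n-a$. The primes dividing $qd$ change the main terms by $\lss1$ in total. Hence
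\[
\Big|\sum_{q\sim Q}E_q-\fS(f_0)\Big|\lss Qx^{1/2}+QD\ll x^{3/4},
\]
and Proposition \ref{prop} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:Zheng}}
If $a_1=0$, then only $d=1$ occurs and \eqref{eq:BV} suffices. Otherwise we apply Theorem \ref{thm:main} with $a=a_1$, and we need only check that $\cL^*(\theta)\ge\cL(\theta)$. On each of the six intervals, the table gives one of the three lower bounds for $\cL^*$ and its excess over $\cL$.
\[
\begin{array}{c|c|c}
\theta&\text{lower bound for }\cL^*(\theta)&\text{excess over }\cL(\theta)\\\hline
{[0,1/78]}&(7-23\theta)/13&16\theta/13\\
{[1/78,1/40]}&(9-20\theta)/17&(1-40\theta)/34\\
{[1/40,1/35]}&(9-20\theta)/17&(80\theta-2)/221\\
{[1/35,17/192]}&(9-20\theta)/17&1/612\\
{[17/192,7/72]}&(13-27\theta)/25&(113-1152\theta)/14400\\
{[7/72,7/36]}&(13-27\theta)/25&(324\theta-31)/7200
\end{array}
\]
Every entry of the last column is nonnegative on its interval. \qed

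\section{Comments and remarks}

\subsection{Where Weil's bound is used}
Lemma \ref{lm:Weil} enters in two places: in Lemma \ref{lm:meansquare}, which is needed only in the narrow range, and in the second bound of Theorem \ref{thm:I}, which is needed only outside it. Theorem \ref{thm:II1} uses no estimate for complete exponential sums other than orthogonality.

\subsection{Size of the level}
The table shows that $\cL^*(\theta)>\cL(\theta)$ except at $\theta=0$ and $\theta=1/40$. The total level $\theta+\cL^*(\theta)$ exceeds $1/2$ for every $\theta<1/4$. At $\theta=0$ it is $7/13$, as in \cite{Zh25}. This falls short of the exponent $4/7$ that spectral methods give for a single progression \cite{BFI86}.

\end{document}
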